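# Unitary Lorentzian evolution on smooth spacetimes for every reflection positive field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kontsevich and Segal showed that a reflection positive field theory on allowable complex metrics gives unitary evolution on real-analytic globally hyperbolic bordisms. Wedeen removed the analyticity assumption for theories that depend only on the volume density. We prove that neither assumption is needed: every reflection positive theory, in every dimension, gives a unitary functor on smooth globally hyperbolic bordisms.

## 1. Known results and statement

A *field theory* means a functor on bordisms with allowable complex metrics in the sense of [KS], with the axioms as formulated in [W, §2]. Two general theorems on Lorentzian limits of reflection positive theories are known.

* **Kontsevich–Segal [KS, Theorem 5.2].** Every such theory gives a functor on *real-analytic* globally hyperbolic bordisms. It is unitary between time-symmetric hypersurfaces.
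* **Wedeen [W].** A *volume-dependent* theory gives a functor on *smooth*, possibly degenerate Lorentzian bordisms with nonempty incoming and outgoing boundary. Cylinders go to unitary operators, and other bordisms to possibly unbounded ones.

The recent survey [F] states the general result in its real-analytic form. Smooth results are known for particular models, such as positive energy Virasoro representations [HT].

A *smooth globally hyperbolic bordism* is a compact time-oriented $C^\infty$ Lorentzian bordism $(X,g)$ between germs of closed spacelike hypersurfaces that admits a *temporal function* $x$. This means that $x$ has timelike gradient, increases to the future, and is constant on the incoming and on the outgoing boundary.

We always require $x$ to equal proper time $\tau$, up to a constant, near each boundary. To arrange this near an incoming boundary $\{x=0\}$, replace $x$ by $\chi(x)\tau+f(x)$. Here $\chi$ is a cutoff, and $f$ vanishes near $0$ and increases rapidly where $\chi\ne1$.

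A *product germ* is one of the form $-d\tau^2+h$ with $h$ independent of $\tau$. The theory assigns a Hilbert space $\mathcal H_h$ and a Hamiltonian $H_h$ to the corresponding Riemannian germ $dr^2+h$. The subspace $\mathcal D_h=\bigcup_{\lambda>0}e^{-\lambda H_h}\mathcal H_h$ is dense.

**Theorem A.** *Let $Z$ be any reflection positive field theory. Let $(X,g)$ be a smooth globally hyperbolic bordism between product germs $h_0,h_1$, and put $g_\theta=g+i\theta\,dx^2$. There is a unitary $U(X):\mathcal H_{h_0}\to\mathcal H_{h_1}$, independent of the temporal function $x$, such that as $\theta\downarrow0$,*
$$Z(g_\theta)\phi\to U(X)\phi,\qquad Z(g_\theta)^*\psi\to U(X)^*\psi$$
*in norm for all $\phi\in\mathcal D_{h_0}$ and $\psi\in\mathcal D_{h_1}$. The assignment $U$ respects gluing and disjoint union. With collars fixed, it is strongly continuous in $g$ for the $C^\infty$ topology.*

**Theorem B.** *$U$ extends to a symmetric monoidal functor from all smooth globally hyperbolic bordisms, with arbitrary boundary germs, to Hilbert spaces and unitary operators. The extension is unique up to a unique unitary natural isomorphism that is the identity on product germs.*

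**Scope.** For a volume-dependent theory, $Z(g_\theta)=\exp(-\operatorname{vol}(g_\theta)H)$, so $U$ is Wedeen's unitary. We treat neither degenerate metrics nor topology change; §8 shows that for general theories the limit can diverge at a degenerate metric. At non-product germs our Hilbert spaces are defined by transport from product germs. We do not identify them with the spaces that [KS] attaches to analytic germs, and we do not claim that $U$ preserves the subspaces $\mathcal D_h$.

**Method.** The axioms give no bound on $Z$ near Lorentzian metrics. We obtain one from the family
$$-\frac{dt^2}{\sigma-t}+h_t,\qquad \operatorname{Im}\sigma\ge0 .$$
For real $\sigma$ the signature changes at $t=\sigma$, as in the real tunneling geometries of [GH]. If $h_t$ is analytic, the contour deformation of [KS] cancels the Lorentzian part in $ZZ^*$. What remains is the Riemannian double $dr^2+h_{\sigma+r^2/4}$, which is controlled by the $C^\infty$ seminorms of $h$. The maximum principle in $\sigma$ then gives a bound that survives the passage to smooth $h$. Diffeomorphism invariance turns this bound into convergence. Regularizations of the type $g_\theta$ go back to [CR].

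## 2. Amplitudes of contours

### 2.1 What we use from the axioms

Fix a closed manifold $\Sigma$, and abbreviate $\mathcal H_{h_j},H_{h_j},\mathcal D_{h_j}$ to $\mathcal H_j,H_j,\mathcal D_j$. An allowable metric $G$ on $I\times\Sigma$ that equals $dr^2+h_j$ near the ends has a bounded *amplitude* $Z(G):\mathcal H_0\to\mathcal H_1$. Apart from monoidality, we use only the following properties.

* **(Z1)** Gluing gives composition, and isometric bordisms have equal amplitudes.
* **(Z2)** With collars fixed, $Z(G)$ is holomorphic and norm continuous in $G\in C^\infty$.
* **(Z3)** $Z(G)^*$ is the amplitude of $\bar G$ with $r$ reversed.
* **(Z4)** A product cylinder of length $\lambda$ has amplitude $e^{-\lambda H_h}$, with $H_h$ self-adjoint and bounded below.

For (Z2), the axioms give holomorphy along holomorphic curves. A map from an open subset of a Fréchet space to a Banach space with this property is continuous and holomorphic [KM, Theorem 7.19]. For (Z4), product cylinders form a continuous self-adjoint semigroup, and the coherence axiom makes the union of their ranges dense.

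By Arzelà–Ascoli, $Z$ is bounded on any $C^\infty$-bounded set of metrics with fixed collars whose closure consists of allowable metrics.

Differentiating (Z1) and using complex linearity gives the Ward identity
$$DZ(G)\,(\mathcal L_{\beta\partial_r}G)=0\qquad\text{for all }\beta\in C_c^\infty(\operatorname{int}I;\mathbb C).\tag{1}$$

Suppose $G=n(r)^2dr^2+h$ on some region, with $\operatorname{Re}n>0$. A compactly supported variation of $n$ with integral zero has the form $(\beta n)'$. By (1), only the *complex length* $\alpha=\int n\,dr$ matters, and by holomorphy the region contributes $e^{-\alpha H_h}$. This also defines $Z$ when the collars have complex $n$: change $n$ to $1$ near the boundary, keeping its integral. That is the meaning of $Z(g_\theta)$.

### 2.2 A convex criterion for allowability

A *field* is a triple $b=(u,h,w)$ of a function, a symmetric 2-tensor and a vector field on $\Sigma$, all smooth and complex. A curve $z(r)\in\mathbb C$ and a path of fields $b(r)$ define the metric
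$$G[z,b]=-e^{2u}dz^2+h(dy+w\,dz,\;dy+w\,dz),$$
where $y$ denotes coordinates on $\Sigma$. If $dz=J\,d\tilde z$, then
$$G[z,b]=G[\tilde z,J\cdot b],\qquad J\cdot b:=(u+\log J,\,h,\,Jw).$$

Fix a background metric on $\Sigma$ and constants $R,C>1$. Put
$$\|b\|=\max_\Sigma\,(|u|+C|h|+C|w|),\qquad \ell(b)=\max_\Sigma\,(u+C|h|+C|w|),$$
where $\ell$ is defined for real $b$. Let $\mathcal N$ be the convex open set given by
$$|\operatorname{Re}u|<R,\qquad R^{-1}<\operatorname{Re}h<R,\qquad C|\operatorname{Re}w|<\tfrac12,\qquad \|\operatorname{Im}b\|<\tfrac14 .$$
A direction $z'=|z'|e^{-i\varphi}$, with $0<\varphi<\pi$, is *admissible* for $b$ if $b\in\mathcal N$ and
$$2\ell(\operatorname{Im}b)<\varphi<\pi-2\ell(-\operatorname{Im}b).\tag{2}$$
For each $b\in\mathcal N$ the admissible directions form an open convex cone. It contains all *steep* directions, those with $|\varphi-\pi/2|\le\pi/6$.

**Lemma 1.** *If $C$ is large in terms of $R$, then admissibility implies that $G[z,b]$ is allowable. For steep directions the conclusion also holds for $b\in\overline{\mathcal N}$.*

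*Proof.* Put $\vartheta=\varphi-\operatorname{Im}u$. By (2), $0<\vartheta<\pi$ and
$$\tfrac\pi2\sin\vartheta\ge\tfrac12\sin\varphi+C|\operatorname{Im}h|+C|\operatorname{Im}w|.$$
Use the real coframe $e^0=e^{\operatorname{Re}u}|z'|dr$, $e=dy+\operatorname{Re}(wz')dr$. In it, $G$ differs from the model metric $-e^{-2i\vartheta}(e^0)^2+(\operatorname{Re}h)(e,e)$ by
$$O_R\big(|\operatorname{Im}h|+|\operatorname{Im}w|+C^{-1}\sin\varphi\big)=O_R(C^{-1}\sin\vartheta).$$
Allowability means that the quadratic form $\alpha\wedge*\alpha$ on real exterior forms has positive definite real part [KS, Definition 2.1]. For the model, this form is diagonal with entries $(ie^{-i\vartheta})^{\pm1}$, whose real part is $\sin\vartheta$. The form is Lipschitz in the metric near the compact set of models, so the error is absorbed when $C$ is large. ∎

From now on $C$ is this large.

### 2.3 Contours

Put $b_j=(0,h_j,0)$. A *contour* is a descending graph $z=f(r)-ir$ carrying a path of fields for which all its tangents are admissible. Near each end it is vertical, with constant field $b_0$ or $b_1$. Finitely many corners are allowed, at points near which the field is a holomorphic function of $z$. The next lemma is a form of the contour deformation in [KS, §5].

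**Lemma 2.** *Rounding corners gives a well-defined amplitude. Suppose two contours agree, with their fields, outside a range of heights. Suppose that within this range their fields are restrictions of one $\mathcal N$-valued function that is holomorphic near the closed region horizontally between them. Then their amplitudes agree.*

*Proof.* For a smooth homotopy $z_s$ in a holomorphic field, $\partial_sG=\mathcal L_{\beta\partial_r}G$ with $\beta=\partial_sz/\partial_rz$. So the amplitude is constant by (1).

Admissibility is an open condition and is convex in the slope. Hence a Lipschitz graph whose pairs (point, slope) lie almost everywhere in a compact admissible set has admissible mollifications. Any two sufficiently fine mollifications are joined by an admissible linear homotopy. This defines the amplitude of such a graph. It also shows that the amplitude is constant on any continuous path of such graphs with a common compact set.

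Let the given graphs be $f_0,f_1$. As $s$ increases, $\max(f_0,\min(s,f_1))$ joins $f_0$ to $\max(f_0,f_1)$. It uses only pieces of $f_0$, pieces of $f_1$, and vertical segments in the region between them. All of these are admissible. The same argument applies with $f_0$ and $f_1$ exchanged. ∎

To *straighten* a smooth graph at $r_*$ is to replace $f$ by $f(r_*)+\chi\,(f-f(r_*))$. Here $\chi\in[0,1]$ vanishes near $r_*$, equals $1$ outside a small neighbourhood, and has $|(r-r_*)\chi'|$ small. The new slopes lie close to the interval between $0$ and $f'(r_*)$, so they remain admissible.

A *half-contour* $\Gamma$ is a contour that starts vertically at $z=0$, except that $b-b_0$ need only be flat there, that is, vanish to infinite order. Its *mirror image* $\bar\Gamma$ has curve $\overline{z(-r)}$ and field $\overline{b(-r)}$. Let $\Gamma_\delta$ be $\Gamma$ preceded by a product cylinder of length $\delta$.

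**Lemma 3.** *There is a unique bounded operator $Z(\Gamma)$ with $Z(\Gamma)e^{-\delta H_0}=Z(\Gamma_\delta)$ for all $\delta>0$. It satisfies*
$$Z(\Gamma)Z(\Gamma')^*=Z(\Gamma\cup\bar\Gamma').\tag{3}$$
*It is norm continuous and holomorphic in $\Gamma$, and (1) and Lemma 2 apply to it.*

*Proof.* By (Z1)–(Z3), $Z(\Gamma_\delta)Z(\Gamma'_\delta)^*\to Z(\Gamma\cup\bar\Gamma')$ as $\delta\to0$. In particular $Z(\Gamma_\delta)$ stays bounded. Since $Z(\Gamma_{\delta'})e^{-\delta H_0}=Z(\Gamma_\delta)e^{-\delta'H_0}$, it converges strongly. The limit has the stated property and satisfies (3).

Expanding $(Z(\Gamma)-Z(\Gamma'))(Z(\Gamma)-Z(\Gamma'))^*$ by (3) gives norm continuity. The remaining assertions follow from those for $Z(\Gamma_\delta)$. ∎

## 3. A family that passes through a change of signature

### 3.1 Profiles

In the Riemann sphere, let
$$K=\{|t|\le\tfrac12,\ \operatorname{Re}t\ge0\}\ \cup\ [0,3]\ \cup\ \{3\le|t|\le\infty\}.$$
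Let $\mathcal K$ be the Fréchet space of field-valued functions that are smooth on $K$, holomorphic in its interior, and flat at $0$. A *profile* is an element of $b_0+\mathcal K$. Real and imaginary parts refer to the conjugation $k\mapsto\overline{k(\bar t)}$.

Call an element of $\mathcal K$, or the corresponding profile, *elementary* if it is a finite sum of terms
$$P\!\left(\tfrac1{1+t}\right)\exp\!\big(-\varepsilon\sqrt{1+1/t}\,\big),$$
with $P$ a field-valued polynomial and $\varepsilon>0$. These functions are holomorphic off $[-1,0]$ and flat at $0$ in the sector $|\arg t|\le3\pi/4$. All their derivatives are bounded on $\operatorname{Re}t\ge0$.

*Real elementary functions are dense among the real elements of $\mathcal K$.* Indeed, eigenfunction expansion on $\Sigma$ reduces the claim to scalar functions. By flatness, $k\exp(-\varepsilon\sqrt{1+1/t})\to k$ as $\varepsilon\to0$. In the coordinate $1/(1+t)$, the set $K$ is compact with connected complement, and its points are joined by paths of bounded length. Apply Mergelyan's theorem to a high derivative of $k$, integrate, and take real parts.

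### 3.2 Choice of constants

Let $\sigma_0\ge16$. For $\operatorname{Im}\sigma\ge0\ge\operatorname{Im}t$, take square roots in the closed first quadrant and put
$$\omega_\sigma=2\sqrt{\sigma_0\sigma},\qquad z_\sigma(t)=\omega_\sigma-2\sqrt{\sigma_0(\sigma-t)},\qquad t_\sigma(z)=\sigma-\frac{(z-\omega_\sigma)^2}{4\sigma_0}.$$
Then $z_\sigma(0)=0$, and
$$z_\sigma'(t)=\frac{\sqrt{\sigma_0}}{\sqrt{\sigma-t}},\qquad t_\sigma(z_\sigma(t)+\zeta)=t+\zeta\frac{\sqrt{\sigma-t}}{\sqrt{\sigma_0}}-\frac{\zeta^2}{4\sigma_0}.\tag{4}$$
The function $\operatorname{Re}t_\sigma$ is positive on the negative imaginary axis and concave on horizontal lines. So if it is positive on two contours, it is positive between them.

Suppose we are given finitely many smooth real paths $b(x)=(u,h,0)$ with $h>0$, equal to $b_0$ near $(-\infty,1]$ and to $b_1$ near $[2,\infty)$. Choose $\mathcal N$ to contain their values. For large $\sigma_0$, the *profile of $b$* is $k=b\circ z_{\sigma_0}$ on $[0,3]$, extended by the constants $b_0,b_1$ to the rest of $K$. As $\sigma_0\to\infty$, $z_{\sigma_0}(t)\to t$ in $C^1$. So $k'$ is supported in $(1,2)$, and $\|k'\|\le L_0$ with $L_0$ independent of large $\sigma_0$.

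Choose a smooth nondecreasing function $\rho$ that is $0$ near $[0,\frac12]$ and $1$ near $[3,\infty)$, with $\rho>0$ and $\rho'\ge8L_0\rho$ on $[1,2]$. Extend it by constants to $K$. For $\sigma$ near $\sigma_0$ put
$$m_\sigma=\sqrt{1-t/\sigma},\qquad \xi_\sigma=1-(1-\rho)m_\sigma,$$
so that $\xi_\sigma=1$ for $|t|\ge3$. We omit the subscript when $\sigma=\sigma_0$. Now fix $\sigma_0$ so large that $\xi\le2\rho$ on $[1,2]$, and set $\varepsilon_0=1/(128\sigma_0)$.

The given profiles then lie in the open set $\mathcal U$ of real profiles satisfying
$$k(K)\subset\mathcal N,\qquad \xi\,\|k'\|<\varepsilon_0+\tfrac14\rho'\ \text{ on }[0,4].\tag{5}$$

### 3.3 The operator $F$

Fix any $\lambda>0$. Choose a smooth function $\chi_0:[0,\lambda]\to[0,1]$ that is $0$ near $0$ and $1$ on $[\lambda/3,\lambda]$. Let $\Delta=\{|c-c_0|<c_0\}$, with $c_0>0$ so small that $|c\chi_0'|\le\frac14$ for $c\in\Delta$.

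The *tail* from a point $z_*$ with parameter $c\in\Delta$ is the steep curve
$$z_*+\zeta(r),\qquad \zeta(r)=-ir+c\chi_0(r),\qquad 0\le r\le\lambda .$$
We have $\arg\zeta\in[-\pi/2,-\pi/3]$. By (4), it follows that $\operatorname{Re}t_\sigma>\operatorname{Re}t$ along a tail from $z_\sigma(t)$, except at its start.

Given $\sigma$ and a profile $k$, curves carry the field $k(t_\sigma(z))$. On the second half of a tail, this field is interpolated linearly to $b_1$ by a fixed cutoff.

Suppose that $\operatorname{Im}\sigma\ge0$, $\sigma\notin[0,\infty)$, $c\in\Delta$, and
$$k(K)\subset\mathcal N,\qquad \ell(\operatorname{Im}k(t))<\tfrac18\arg\sigma\ \text{ on }[0,4].\tag{6}$$
Define $F(\sigma,k,c)$ as the amplitude of the half-contour consisting of $z_\sigma([0,4])$, straightened at $0$, followed by the tail with parameter $c$. This is admissible, because on $z_\sigma([0,4])$ we have $\varphi=\frac12\arg(\sigma-t)\in[\frac12\arg\sigma,\frac\pi2]$.

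By Lemma 2, $F$ does not depend on the straightening or rounding. Locally in the parameters, these modifications can be held fixed and joined to the moving curve by cutoffs. Hence $F$ is continuous, and it is holomorphic where $\operatorname{Im}\sigma>0$.

For real $\sigma$, let $t_1$ be the point of $[0,4]$ nearest to $\sigma$. The possibly trivial segment $z_\sigma([t_1,4])$ is vertical and starts on the real axis. Let $D_\sigma$ be the union of this segment, the tail, and their mirror images. For $\sigma<0$, (3) gives
$$FF^*=Z(D_\sigma).\tag{7}$$

**Lemma 4.** *Let $k_\sigma$ be a continuous family in a finite-dimensional affine space of elementary profiles, with $k_\sigma(K)\subset\mathcal N$. Suppose $k_\sigma$ is real when $\sigma\ge0$ and satisfies (6) otherwise. Then $F(\sigma,k_\sigma,c)$ extends continuously to the parameters $\sigma\ge0$, and (7) holds there.*

*Proof.* Work locally in $\sigma$, and set $\arg0=0$. Choose $L>0$ with $\|k_\sigma'\|\le L/8$ on $\operatorname{Re}t\ge0$. For small $\eta>0$ put
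$$\gamma(s)=s-i\eta(e^{Ls}-1),\qquad0\le s\le4.\tag{8}$$
On the *tilted* curve $z_\sigma\circ\gamma$ we have
$$\tfrac14\arg\sigma+\arctan(\eta Le^{Ls})\le\varphi\le\tfrac{2\pi}3,\qquad 2\ell(\operatorname{Im}k_\sigma(\gamma))\le\tfrac14\arg\sigma+\tfrac14\eta Le^{Ls}.$$
So this curve is admissible even for $\sigma\ge0$. Straighten it at $0$ and attach the tail with parameter $c+z_\sigma(4)-z_\sigma(\gamma(4))$. This leaves the final vertical part unchanged.

These half-contours lie in $\{\operatorname{Re}t_\sigma>0\}\cup\{0\}$. By Lemma 2, uniformly close half-contours in this set with the same final part have equal amplitudes. So the amplitude is independent of small $\eta$, and it equals $F$ when $\sigma\notin[0,\infty)$. For the same reason, near any given $\sigma$ it can be computed on one fixed curve, with only the final part translated. This proves continuity.

Now let $\sigma>0$. By (3), $FF^*$ is the amplitude of the tilted half-contour joined to its mirror image. Both $k_\sigma$ and $t_\sigma$ are real, so both halves carry the same field $k_\sigma(t_\sigma(z))$.

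Push this contour slightly to the right near $0$, so that it lies in $\operatorname{Re}t_\sigma>0$. For small $\eta$, the region between it and $D_\sigma$ is uniformly close to $[0,z_\sigma(t_1)]\cup D_\sigma$, on which $t_\sigma\in K$. The field on this region is therefore holomorphic and $\mathcal N$-valued. By Lemma 2, the pushed contour has amplitude $Z(D_\sigma)$. Letting the push tend to zero and using (Z2) gives (7). At $\sigma=0$, apply Lemma 2 to each half separately. ∎

## 4. The uniform bound

Write $\mathbf k=(\sigma_0,k,c_0)$, and define the open convex cone
$$\mathcal C=\{(s,q,e)\in\mathbb C\times\mathcal K\times\mathbb C:\ \operatorname{Im}s>0,\ \ \ell(\operatorname{Im}q(t))<\varepsilon_0\operatorname{Im}s\text{ on }[0,4]\}.$$

**Proposition 5.** *Let $Q\subset\mathcal U$ and $V\subset\mathcal C$ be compact. Then $F(\mathbf k+\theta v)$ is defined and uniformly bounded for $k\in Q$, $v\in V$ and all sufficiently small $\theta>0$.*

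*Proof.* Put $\Pi=\{\operatorname{Im}q/\operatorname{Im}s:(s,q,e)\in V\}$. Choose a neighbourhood $\mathcal O$ of $Q\times\Pi$, consisting of real pairs $(k,p)$, on which:

* $k(K)$ keeps a fixed positive $\|\cdot\|$-distance from the complement of $\mathcal N$;
* $\|p\|$ is uniformly bounded on $K$;
* $\ell(p)<\varepsilon_0$ on $[0,4]$.

**Step 1: a holomorphic family.** For $0<\delta<1$ consider the simply connected set
$$\Omega=\{\operatorname{Re}\sigma\ge-\tfrac12,\ 0\le\operatorname{Im}\sigma\le\tfrac\delta2\}\ \cup\ \{|\sigma|\ge2\sigma_0,\ \operatorname{Im}\sigma\ge0\}.$$
On it define, by continuation from $\sigma_0$,
$$\mu=\delta\arctan\frac{\sigma-\sigma_0}\delta,\qquad \Lambda=\log\frac{1+\sigma}{1+\sigma_0},\qquad a=e^{-\delta^2\Lambda^2}.$$
These functions are real for $\sigma\ge0$. At $\sigma_0$ we have $\mu=0$, $\mu'=1$, $a=1$ and $a'=0$. Moreover $|\mu|=O(\delta)$ on $\Omega$, and
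$$0\le\operatorname{Im}\mu=\frac\delta2\log\left|\frac{\sigma-\sigma_0+i\delta}{\sigma-\sigma_0-i\delta}\right|\le\frac{\delta^2\operatorname{Im}\sigma}{|\sigma-\sigma_0-i\delta|^2}\le8\sigma_0\arg\sigma .$$
The function $a$ decays faster than every power of $|\sigma|$. Since $0\le\operatorname{Im}\Lambda\le\arg\sigma$ and $da/d\Lambda=O(\delta)$, it differs from $a_0=e^{-\delta^2(\operatorname{Re}\Lambda)^2}\in[0,1]$ by $O(\delta\arg\sigma)$.

For $(k,p)\in\mathcal O$ put
$$k_\sigma=b_0+a(\sigma)\big(k-b_0+\mu(\sigma)p\big).\tag{9}$$
Then $k_\sigma=(1-a_0)b_0+a_0k+O(\delta)$ uniformly on $K$. On $[0,4]$,
$$\ell(\operatorname{Im}k_\sigma)\le\varepsilon_0\operatorname{Im}\mu+O(\delta\arg\sigma)\le\big(\tfrac1{16}+O(\delta)\big)\arg\sigma .$$
Fix $\delta$ so small that $k_\sigma(K)\subset\mathcal N$ on all of $\Omega$, and (6) holds on $\Omega\setminus[0,\infty)$.

We claim that $\Phi(\sigma)=F(\sigma,k_\sigma,c)$ is bounded on $\operatorname{int}\Omega$, uniformly for $(k,p,c)$ in any compact subset of $\mathcal O\times\Delta$.

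It suffices to prove this for the elementary pairs in such a compact set. Indeed, suppose the claim fails along a sequence. By continuity of $F$, we may replace its pairs $(k_j,p_j)$ by elementary pairs at distance tending to zero, while keeping the norms unbounded. A subsequence of the new parameters lies in a compact subset of $\mathcal O\times\Delta$.

So let $k$ and $p$ be elementary. By Lemma 4, $\Phi$ is continuous on $\Omega$ and holomorphic in its interior.

**Step 2: each $\Phi$ is bounded.** For large $|\sigma|$, $k_\sigma$ is $\mathcal N$-valued on the whole half-plane $\operatorname{Re}t\ge0$, and $z_\sigma(4)=O(|\sigma|^{-1/2})$. Lemma 2 then moves the half-contour to the tail from $0$ with parameter $c+z_\sigma(4)$. Along this tail, the $j$-th derivative of $k_\sigma\circ t_\sigma-b_0$ is $O(|a(\sigma)|\,|\sigma|^{j/2})$, which tends to zero. By Lemma 3, $\Phi$ is bounded near infinity. This bound may depend on $k$ and $p$.

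**Step 3: the bound on $\partial\Omega$ is uniform.** The closure of the nonreal part of $\partial\Omega$ is compact and disjoint from $[0,\infty)$. There, continuity of $F$ gives a uniform bound.

For real $\sigma\in\Omega$, (7) gives $\|\Phi(\sigma)\|^2=\|Z(D_\sigma)\|$. The curves $D_\sigma$ are smooth and steep, with uniformly bounded derivatives and with lengths bounded above and below. On each lower half, $t_\sigma$ takes values in $K$. It is a quadratic polynomial whose first derivative there is $O(1+|\sigma|^{1/2})$. So the $j$-th derivative of $k_\sigma\circ t_\sigma-b_0$ is
$$O\big(|a(\sigma)|\,(1+|\sigma|)^{j/2}\big).$$
The constants now involve only the seminorms of $k-b_0$ and $p$ **in $\mathcal K$**. After reparametrizing by a fixed interval, these metrics form a $C^\infty$-bounded set. Its closure is allowable by Lemma 1, so $Z(D_\sigma)$ is uniformly bounded.

The maximum principle for bounded holomorphic functions, applied to matrix elements of $\Phi$, now proves the claim.

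**Step 4: the families cover the required points.** Given $k\in Q$ and $v=(s,q,e)\in V$, put $\sigma=\sigma_0+\theta s$ and
$$\kappa=\frac{k+\theta q-b_0}{a(\sigma)},\qquad \tilde p=\frac{\operatorname{Im}\kappa}{\operatorname{Im}\mu(\sigma)},\qquad\tilde k=b_0+\kappa-\mu(\sigma)\tilde p .$$
The pair $(\tilde k,\tilde p)$ is real, and its family (9) takes the value $k+\theta q$ at $\sigma$. As a function of $(k,v,\theta)$, the pair extends continuously to $\theta=0$, with value $(k,\operatorname{Im}q/\operatorname{Im}s)$. For small $\theta$ these pairs therefore lie in a compact subset of $\mathcal O$, and the claim applies. ∎

## 5. From boundedness to convergence

**Proposition 6.** *There is a norm continuous map $Y$ from $\mathcal U$ to bounded operators $\mathcal H_0\to\mathcal H_1$ such that*
$$\|F(\mathbf k+\theta v)-Y(k)\|=O(\sqrt\theta),$$
*uniformly for $(k,v)$ in compact subsets of $\mathcal U\times\mathcal C$. If $k=b_1$ on $|t|\ge3$, then*
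$$Y(k)Y(k)^*=e^{-2\lambda H_1}.\tag{10}$$

*Proof.* **A direction in which $F$ is constant.** For $\sigma$ near $\sigma_0$ and $k=(u,h,w)$, consider the variation
$$\dot\sigma=1,\qquad \dot k=-\xi_\sigma k'-\rho'm_\sigma\,(1,0,w),\qquad\dot c=z_\sigma'(4).$$
We check that it changes the metric by $\mathcal L_{\beta\partial_r}G$, where $\beta=(\dot z-\rho\,\dot\omega_\sigma)/\partial_rz$.

* On the half-disc, where $\rho=0$, the field is stationary as a function of $z$, because $\partial_\sigma t_\sigma=1-m_\sigma$.
* For $|t|\ge3$, where $\rho=1$, the field is stationary as a function of $z-\omega_\sigma$. The position of the final part of the tail is also stationary in this coordinate.
* On the unmodified curve $z_\sigma(t)$ we have $\beta\partial_r=-\xi_\sigma\partial_t$. The required variations of $e^uz_\sigma'dt$ and $wz_\sigma'dt$ follow from the identity
$$-\xi_\sigma'+\frac{1-\xi_\sigma}{2(\sigma-t)}=-\rho'm_\sigma .$$

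The function $\beta$ vanishes near both ends. So (1) gives
$$DF\cdot\Xi=0,\qquad \Xi(\sigma,k,c):=i(\dot\sigma,\dot k,\dot c).$$

For $k\in\mathcal U$, the vector $v_0=\Xi(\mathbf k)$ lies in $\mathcal C$. Indeed, $m\ge\frac12$ and $C|w|<\frac12$ on $[0,4]$, so (5) gives $\ell(\dot k)\le\xi\|k'\|-\rho'/4<\varepsilon_0$.

**Convergence.** Let $Q\subset\mathcal U$ and $V\subset\mathcal C$ be compact. Enlarge $V$ to a compact convex subset of $\mathcal C$ containing $\Xi(\mathbf k)$ for all $k\in Q$. Proposition 5 and Cauchy's estimate give
$$\|DF(\mathbf k+\theta v)\,v'\|\le M/\theta\tag{11}$$
for $v\in V$ and $v'$ in any fixed compact set. The quotients $(\Xi(\mathbf k+\theta v)-v_0)/\theta$ lie in a compact set. Since $DF\cdot\Xi=0$, we obtain the stronger bound
$$\|DF(\mathbf k+\theta v)\,v_0\|\le M.\tag{12}$$

By (12), $F(\mathbf k+\eta v_0)$ is Lipschitz in $\eta>0$. Call its limit $Y(k)$. Now pass from $\mathbf k+\theta v$ to $\mathbf k+\theta v+\eta v_0$, then to $\mathbf k+\eta v_0$, then to $\mathbf k$. Applying (12), (11) and (12) in turn gives
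$$\|F(\mathbf k+\theta v)-Y(k)\|\le 2M\eta+M\theta/\eta .$$
Take $\eta=\sqrt\theta$. The convergence is uniform on compact subsets of the metrizable space $\mathcal U$, so $Y$ is continuous.

For elementary $k$, Lemma 4 with $k_\sigma=k$ gives $Y(k)Y(k)^*=Z(D_{\sigma_0})$. Both sides are continuous in $k$, so the identity holds throughout $\mathcal U$. If $k=b_1$ on $|t|\ge3$, then $D_{\sigma_0}$ has constant field and complex length $2\lambda$. This gives (10). ∎

## 6. Proof of Theorem A

Reparametrize $x$, with slope one near the ends, so that its range is $[x_0,x_1]\subset(1,2)$. The gradient flow of $x$ puts $g$ in the form $G[x,b]$ with $w=0$. Make the choices of §3.2 for $b$, and let $k$ be its profile.

Consider any smooth family $g^\theta=G[x,b^\theta]$ with $b^0=b$ and
$$\ell\big(\operatorname{Im}\partial_\theta b^\theta|_{\theta=0}\big)<0\ \text{ on }[x_0,x_1].\tag{13}$$
Assume that on fixed collars $b^\theta=(u^\theta(x),h_j,0)$, with $u^\theta(x)$ constant on $\Sigma$. The family $g_\theta$ is of this kind. So is the family defined by any temporal function $C^1$-close to the original one.

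**The limit.** Put $\sigma=\sigma_0+i\nu\theta$, with $\nu>0$ small. In the coordinate $t$ given by $x=z_{\sigma_0}(t)$,
$$g^\theta=G[z_\sigma,\tilde b^\theta],\qquad \tilde b^\theta=(z_{\sigma_0}'/z_\sigma')\cdot(b^\theta\circ z_{\sigma_0}).$$
For small $\nu$, the family $\tilde b^\theta$ still satisfies (13). Let $\chi\in[0,1]$ be a cutoff in time that vanishes near $\partial X$ and equals $1$ near the complement of the collars. Put $k^\theta=k+\chi(\tilde b^\theta-k)$. The path $(\sigma,k^\theta,c_0)$ has initial velocity in $\mathcal C$, so $F(\sigma,k^\theta,c_0)\to Y(k)$ by Proposition 6.

The metric defining this $F$ differs from $g^\theta$ only in the two product regions. Comparing complex lengths gives
$$e^{-2\lambda H_1}Z(g^\theta)=e^{-\alpha_1H_1}\,F(\sigma,k^\theta,c_0)\,e^{-\alpha_0H_0}.\tag{14}$$
Here $\alpha_0\to-ix_0$ and $\alpha_1\to\lambda-ix_2$, where $x_2=z_{\sigma_0}(4)+c_0-x_1$. With the integral taken over the incoming collar,
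$$\operatorname{Re}\alpha_0=\theta\Big(\int(1-\chi)\,\big|\operatorname{Im}\partial_\theta u^\theta|_{\theta=0}\big|\,dx+O(\nu)\Big)+O(\theta^2).$$
This is positive for small $\nu$ and $\theta$. So both exponentials on the right of (14) are uniformly bounded and converge strongly, as do their adjoints.

By (10), there is a unique isometry $W:\mathcal H_1\to\mathcal H_0$ with
$$Y(k)=e^{-(\lambda+ix_2)H_1}\,W^*\,e^{-ix_0H_0}.\tag{15}$$
Taking adjoints in (14) shows that $Z(g^\theta)^*\psi\to W\psi$ for $\psi\in e^{-2\lambda H_1}\mathcal H_1$. Since $\lambda$ was arbitrary, $W$ is independent of $\lambda$, and the convergence holds on $\mathcal D_1$.

The operator $W$ is the same for all the families considered. So it is locally constant along segments of temporal functions. These functions form a convex set, so $W$ is independent of $x$.

**Unitarity.** The conjugate theory $G\mapsto\overline{Z(\bar G)}$ also satisfies (Z1)–(Z4). Apply the result just proved to this theory and the time-reversed bordism. By (Z3), we obtain an isometry $U:\mathcal H_0\to\mathcal H_1$ with $Z(g_\theta)\phi\to U\phi$ on $\mathcal D_0$. Comparing matrix elements gives $U^*=W$. Both $U$ and $U^*$ are isometries, so $U$ is unitary.

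**Remaining properties.** Temporal functions glue, so compatibility with gluing follows by taking limits in
$$\langle\psi,Z(g'_\theta)Z(g_\theta)\phi\rangle=\langle Z(g'_\theta)^*\psi,\,Z(g_\theta)\phi\rangle .$$
Compatibility with disjoint union follows by taking limits on product vectors.

Finally, metrics near $g$ with the same collars have profiles in $\mathcal U$, possibly with small nonzero $w$. The derivation of (14) and (15) applies to them unchanged. Continuity of $Y$ makes $U^*$ strongly continuous on a dense subspace. As these operators are unitary, $U$ is strongly continuous. ∎

## 7. Causality and the proof of Theorem B

To treat arbitrary germs we need a form of Bogoliubov's causality condition.

**Proposition 7.** *Let $1<t_*<2$. Let $\kappa,d\in\mathcal K$ be real and supported in $(1,t_*)$ and $(t_*,2)$ respectively. If $k$, $k+\kappa$, $k+d$ and $k+\kappa+d$ lie in $\mathcal U$, then*
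$$Y(k+d)Y(k)^*=Y(k+\kappa+d)Y(k+\kappa)^*.$$

*Proof.* **Reduction.** By continuity of $Y$ and the approximation argument of §3.1, we may assume that $k$ is elementary. Likewise we may assume that $d$ vanishes on the half-disc and on $[0,t_*]$, and on the rest of $K$ has the form
$$P\!\left(\tfrac1{1+t}\right)\exp\!\Big(-\varepsilon\sqrt{\tfrac{1+t}{t-t_*}}\,\Big).$$

Let $\Gamma_*$ be the curve $z_{\sigma_0}(t_*+\gamma(s))$, $0\le s\le4-t_*$, with $\gamma$ as in (8). Straighten it at its start, and attach a tail ending in the usual position. Let $N(k,d)$ be the amplitude of $\Gamma_*\cup\bar\Gamma_*$, with profile $k$ on the upper half and $k+d$ on the lower half. As in Lemma 4, it is defined for large $L$ and small $\eta$, and it is independent of small $\eta$. We shall prove
$$Y(k+d)Y(k)^*=N(k,d).\tag{16}$$

This suffices. Apply the approximation of §3.1 on $K\cup\{\operatorname{Re}t\ge t_*\}$, whose complement is still connected. It gives real elementary $\kappa_j\to\kappa$ that tend to zero with all derivatives on $\operatorname{Re}t\ge t_*$. One choice of $L$ and $\eta$ works for all large $j$. So $N(k+\kappa_j,d)\to N(k,d)$ by (Z2), and the proposition follows from (16).

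**A convenient approach to $k+d$.** Let $\sigma=\sigma_0+i\theta$. Define $T_\theta$ on $K$ by $T_\theta(t)=t-i\theta$ for $|t|\ge3$, and elsewhere by
$$T_\theta(t)=t_{\sigma_0}\big(z_\sigma(t)+\rho(t)(\omega_{\sigma_0}-\omega_\sigma)\big).$$
The two formulas match near $t=3$, and $T_\theta(t)=t-i\theta\xi(t)+O(\theta^2)$. Put
$$J_\theta=1+\rho'(\omega_{\sigma_0}-\omega_\sigma)/z_\sigma'=1-i\theta\rho'm+O(\theta^2),$$
$$b^\theta=k(T_\theta)+d\big(T_\theta-T_\theta(t_*)+t_*\big),\qquad k^\theta=J_\theta\cdot b^\theta .$$
The term involving $d$ is taken to be zero on the half-disc and on $[0,t_*]$. Define $c^\theta$ by
$$z_\sigma(4)+\omega_{\sigma_0}-\omega_\sigma+c^\theta=z_{\sigma_0}(4)+c_0 .$$

For $t\le t_*$ we have $\partial_\theta b^\theta|_0=-i\xi k'$. For $t\ge t_*$ we have
$$\partial_\theta b^\theta|_0=-i\big[\xi(t_*)k'+(\xi-\xi(t_*))(k+d)'\big].$$
The function $\xi$ is nonnegative and nondecreasing on $[0,4]$. So (5) bounds both expressions strictly by $\varepsilon_0+\rho'/4$ in norm. The path $(\sigma,k^\theta,c^\theta)$ therefore has initial velocity in $\mathcal C$, and
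$$F_\theta:=F(\sigma,k^\theta,c^\theta)\to Y(k+d).$$

By construction, $F_\theta$ is also the amplitude of the curve $z_{\sigma_0}(T_\theta([0,4]))$ with field $b^\theta$, straightened at $0$ and followed by its tail. On this curve,
$$\varphi=\theta\Big(\frac1{2(\sigma_0-t)}+\rho'm\Big)+O(\theta^2).$$
The same bound shows that it is admissible for small $\theta$.

**Cancelling the past.** By (3) and Lemma 4, $F_\theta Y(k)^*$ is the amplitude of this half-contour joined to the mirror image of a tilted half-contour for $k$. Put $z_\theta^*=z_{\sigma_0}(T_\theta(t_*))$. Above $z_\theta^*$, the whole contour carries the single field $k\circ t_{\sigma_0}$. Below it, a term is added that is holomorphic for $\operatorname{Re}t_{\sigma_0}>\operatorname{Re}T_\theta(t_*)$ and flat at $z_\theta^*$.

Straighten the contour at $z_\theta^*$. Along the linear homotopy, the metrics are smooth by flatness. Their variation is a Lie derivative on both sides of this fixed point, hence everywhere. So the amplitude is unchanged.

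Next push the contour off $0$ as in Lemma 4, and apply Lemma 2 separately above and below $z_\theta^*$. This moves it to $\Gamma_*\cup\bar\Gamma_*$, with a neighbourhood of $z_{\sigma_0}(t_*)$ translated to $z_\theta^*$ by a fixed cutoff. For small $\eta$ and $\theta$, the regions swept are close to $[0,z_{\sigma_0}(4)]\cup D_{\sigma_0}$, so the fields there are $\mathcal N$-valued.

As $\theta\to0$, the resulting metrics converge in $C^\infty$ to the one defining $N(k,d)$. This proves (16). ∎

*Proof of Theorem B.* Every germ $S$ admits a globally hyperbolic bordism $X_-$ from a product germ to $S$, and another, $X_+$, from $S$ to a product germ. To see this, write the germ as $-d\tau^2+h_\tau$ and interpolate $h_\tau$ to a constant, as in [FNW].

For any two choices of each, we claim that
$$U(X_+'X_-)\,U(X_+X_-)^{-1}=U(X_+'X_-')\,U(X_+X_-')^{-1}.\tag{17}$$
Trivialize the four bordisms by gradient flow from $S$. By attaching cylinders with product ends, which act invertibly, we may assume that they have common end metrics. Reparametrize time so that they occupy the same subinterval of $(1,2)$, with $S$ at the same time. Make the choices of §3.2 for all four at once. Proposition 7 and (15) then give (17), because $e^{-\lambda H_1}$ is injective with dense range.

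Define $\mathcal H_S$ as the set of pairs $(X_-,\phi)$, with $\phi$ in the Hilbert space of the source of $X_-$, modulo the relation
$$(X_-,\phi)\sim(X_-',\phi')\iff U(X_+X_-)\phi=U(X_+X_-')\phi' .$$
By (17), this relation is independent of $X_+$. Each $X_-$ identifies $\mathcal H_S$ with a Hilbert space, and these identifications differ by unitaries.

A bordism or germ isometry $M:S\to S'$ acts by $[X_-,\phi]\mapsto[MX_-,\phi]$. This is well defined, as one sees by choosing $X_+$ to factor through $M$. It is unitary and functorial, and it is symmetric monoidal by Theorem A. For a product germ, $[X_-,\phi]\mapsto U(X_-)\phi$ identifies the construction with $U$.

If $\mathscr L$ is any other extension, then $[X_-,\phi]\mapsto\mathscr L(X_-)\phi$ is the unique natural isomorphism to $\mathscr L$ that is the identity on product germs. ∎

## 8. Degenerate metrics cannot be included in general

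In dimension $n\ge2$, assign $\mathbb C$ to every germ and put
$$Z(X,G)=\exp\Big(-\int_X\operatorname{Scal}(G)^2\operatorname{vol}_G\Big).$$
This is a reflection positive field theory. On $[0,1]\times T^{n-1}$ take
$$g=-N(x)^2dx^2+e^{2f(x)}|dy|^2,$$
where $N=1$ near the ends and $f\not\equiv0$ is supported in an interval on which $N=0$.

Outside that interval, $g_\theta=g+i\theta\,dx^2$ is flat. On it, the scalar curvature and volume density are $(i\theta)^{-1}$ and $(i\theta)^{1/2}$ times those of $dx^2+e^{2f}|dy|^2$. The latter metric has scalar curvature $-2(n-1)f''-n(n-1)f'^2$, which is not identically zero. Hence, for some $A>0$,
$$|Z(g_\theta)|=\big|\exp(-A(i\theta)^{-3/2})\big|=\exp\big(A\theta^{-3/2}/\sqrt2\big)\longrightarrow\infty .$$
So the limit at degenerate metrics constructed in [W] does not exist for general reflection positive theories, even on cylinders with product ends.
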